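# Exact Law and Sharp Limit for Polariton-Enhanced Exciton Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance traveled by excitons in a microcavity is usually estimated from a group velocity and a lifetime, or computed with an approximate treatment of phonons. We derive the spatial distribution of non-resonantly created excitons in a lossy multimode cavity, for local phonon baths of any strength, memory and temperature, including repeated emission and reabsorption. The result is a random walk fixed by the emission and absorption spectra. We prove that its mean-square distance has relative error $O(N^{-1/2})$, where $N$ is the number of emitters per photon mode. We also find the largest probability of transfer over a given distance that any material in a high-Q cavity allows. This limit depends on the cooperativity of a single emitter and not on the Rabi splitting.

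## I. Introduction

An exciton in a solar cell is useful only if it reaches an interface before it recombines, and coupling to a cavity has been proposed as a way to extend its range [1]. Myers *et al.* [2] observed that weakly photonic "bottleneck" excitons in a GaAs microcavity travel about 20 μm. They accounted for this with the estimate

$$d\approx v_g\left(\frac{f_{\rm cav}}{\tau_{\rm cav}}+\frac{f_{\rm exc}}{\tau_{\rm s}}\right)^{-1},\tag{1}$$

where $v_g$ is the polariton group velocity, $f_{\rm cav}$ and $f_{\rm exc}$ are the photon and exciton fractions, $\tau_{\rm cav}$ is the photon lifetime, and $\tau_{\rm s}$ is the exciton scattering time. Equation (1) follows a well-defined polariton only up to its first collision.

Later theory has treated static disorder in the thermodynamic limit [3] and white-noise dephasing in one dimension [4]. Phonons have been included through classical molecular dynamics [5], Markovian kinetics [6], and recently a non-Markovian master equation of second order in the phonon coupling [7]. The work closest to ours is that of Pérez-Sánchez and Yuen-Zhou [8]. They obtained golden-rule rates of emission and reabsorption for general vibronic structure in a single-mode cavity, and estimated the multimode emission rate by assuming that the modes decouple. We know of no treatment of the spatial transport that is non-perturbative in the phonons and has a controlled error.

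In this work we give such a treatment. We then determine how far the transport could be extended by any choice of material. The work is entirely analytical, and the proofs are in the appendices.

## II. Cavity and exciton properties

We set $\hbar=1$ and consider one excitation, as is appropriate at low density. The cavity plane is a square lattice whose spacing $b$ sets the momentum cutoff. The photon has a finite-range hopping matrix $h$, with dispersion $\omega_k=\omega_{-k}$ and velocity $v_k=\nabla\omega_k$.

Each site holds $N$ identical emitters. Let $P$ project on photon states, let $X_j$ project on states with emitter $j$ excited, and put $X=\sum_jX_j$. The Hamiltonian is

$$H=h+\sum_j\left[(1-X_j)H^g_j+X_jH^e_j\right]+g\sum_j\left(\mu_j|j\rangle\langle r_j|+{\rm h.c.}\right),\tag{2}$$

where $|r_j\rangle$ is a photon at the site of emitter $j$. The operators $H^g_j$, $H^e_j$ and $\mu_j$ act on that emitter's own vibrations. The first two are arbitrary self-adjoint operators, and $\|\mu_j\|\le1$. The Holstein–Tavis–Cummings model is a special case, with $\mu=1$ and Rabi splitting $\Omega=2g\sqrt N$.

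We represent the thermal state of an unexcited emitter by a unit vector $\phi$ in a doubled space. As usual, the Hamiltonian of the inert copy is subtracted from $H^g$ and $H^e$, so that $H^g\phi=0$.

There are three Markovian processes. Photons escape at rate $\kappa>0$, and excitons recombine at rate $\gamma>0$. At rate $\Gamma_s\ge0$, a collision resets the excited emitter to a fixed vibrational state $\xi$. Its jump operators are $\sqrt{\Gamma_s}\,X_j|\xi\rangle\langle i|_j$, with $i$ running over a basis. No other emitter is reset, so vibrations left behind by the exciton are kept.

For $\Gamma_s=0$ the phonon dynamics is purely Hamiltonian. Static disorder can then be included as a conserved variable, and the results are disorder averages.

We define

$$\Gamma=\gamma+\Gamma_s,\qquad \Lambda=\frac{\max|v_k|}{\kappa},\qquad C=\frac{4g^2}{\kappa\gamma},\qquad \epsilon=\frac{g}{\sqrt{\kappa\Gamma}}.\tag{3}$$

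Here $\Lambda$ is the propagation length of a bare photon and $C$ is the single-emitter cooperativity.

The non-resonant pump excites one emitter at the origin into the state $\xi$, with all others in $\phi$. Let $n(r)$ be the probability that the excitation ends by exciton recombination at $r$. It is proportional to the steady exciton density under weak continuous pumping. The transport distance $L$ is defined by $L^2=\sum_r r^2n(r)$.

## III. Theoretical methods

The emitters enter through their susceptibility and emission spectrum,

$$\chi(\omega)=Ng^2\langle\phi|\mu^\dagger(\omega-H^e+i\Gamma/2)^{-1}\mu|\phi\rangle,\tag{4}$$

$$F(\omega)=\frac{\Gamma}{2\pi}\left\|\int_0^\infty dt\,e^{i\omega t-\Gamma t/2}\,e^{iH^gt}\mu^\dagger e^{-iH^et}\xi\right\|^2.\tag{5}$$

Both contain the phonon coupling to all orders, and $\int F\,d\omega\le1$. The photon absorption rate is $\alpha(\omega)=-2\,{\rm Im}\,\chi\ge0$. The usual dressed photon propagator [9] is

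$$G_k(\omega)=\frac1{\omega-\omega_k-\chi(\omega)+i\kappa/2},\qquad G(r,\omega)=\int_k e^{ik\cdot r}G_k(\omega),\tag{6}$$

where $\int_k$ is the average over the Brillouin zone. We define a hopping rate and an escape rate,

$$W(r)=g^2\!\int\! d\omega\,F\alpha\,|G(r,\omega)|^2,\qquad W_e=g^2\kappa\!\int\! d\omega\,F\!\int_k|G_k|^2.\tag{7}$$

Rates of this form are familiar from golden-rule theories of radiative transfer [8,10]. Our task is to prove that they govern the full dynamics of Eq. (2).

To do so, we divide the history of the excitation into *flights*, each ended by one of the three Markovian events. We compare it with the following random walk. In each flight the walker moves by $r\ne0$ with probability $W(r)/\Gamma$, escapes with probability $W_e/\Gamma$, and otherwise stays. If it has not escaped, it recombines with probability $q=\gamma/\Gamma$ or else begins another flight. A geometric series gives its distribution $n_0$:

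$$\sum_r n_0(r)e^{iQ\cdot r}=\frac{\gamma(\Gamma-\lambda_Q)}{\gamma\Gamma+\Gamma_s\lambda_Q},\qquad \lambda_Q=W_e+\sum_rW(r)(1-\cos Q\cdot r).\tag{8}$$

## IV. Exciton transport

Our main result is the following. *There is a numerical constant $K$, independent of the cavity and of the vibrational operators and states, such that for $\epsilon\le1/2$*

$$\sum_r\left(1+\frac{r^2}{\Lambda^2}\right)|n(r)-n_0(r)|\le K\,\epsilon\,C(1+C)^2.\tag{9}$$

The proof is in Appendices A and B. The bound controls both the profile and its second moment. Since $\nabla G_k=v_kG_k^2$, Eq. (8) and Parseval's theorem give the second moment of the walk as

$$L_0^2=\frac{4D\gamma}{(\gamma+\Gamma_sW_e/\Gamma)^2},\qquad D=\frac14\sum_rr^2W(r)=\frac{g^2}{4}\int\! d\omega\,F\alpha\int_k v_k^2|G_k|^4.\tag{10}$$

Now fix the cavity, the vibrations, $\Gamma$ and $g\sqrt N$, and let $N$ grow with $C$ bounded. Then $4D/\gamma$ is a fixed multiple of $C$, and $W_e\le C\gamma$. Provided $D\neq0$, Eq. (9) gives

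$$L^2=L_0^2\left[1+O(N^{-1/2})\right].$$

This includes lifetimes $1/\gamma$ of order $N$, for which repeated emission and reabsorption contribute at leading order.

Two cases allow more explicit statements. With purely Hamiltonian phonons ($\Gamma_s=0$),

$$\left|L-\sqrt{4D/\gamma}\right|\le6\epsilon^2\Lambda.\tag{11}$$

For emitters without vibrational structure, the collisions are white-noise dephasing, and $n=n_0$ exactly for every $N$ and $\epsilon$. This is the quantum version of the single-scattering-time model behind Eq. (1).

The diffusion constant can be obtained without spatial imaging. The photoluminescence rate per exciton is $I=g^2\kappa F|G_k|^2$. The absorptance of a one-sided cavity is $A=1-|1-i\kappa G_k|^2=\kappa\alpha|G_k|^2$. Therefore

$$D=\frac14\int d\omega\int_k I(k,\omega)\,A(k,\omega)\,\frac{v_k^2}{\kappa^2}.\tag{12}$$

The velocity and lifetime here are those of the bare photon. All effects of phonons and strong coupling are contained in two angle-resolved spectra.

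## V. Transport distance in a planar cavity

We evaluate these rates in the effective-mass approximation $\omega_k=\omega_c+k^2/2M$, with $\int_k\to b^2\int d^2k/(2\pi)^2$. Put

$$\Delta=\omega-\omega_c-{\rm Re}\,\chi,\qquad \vartheta=\frac\pi2+\arctan\frac{2\Delta}{\kappa+\alpha}.$$

Integration over $k^2/2M$ gives

$$\int_k|G_k|^2=\frac{b^2M\vartheta}{\pi(\kappa+\alpha)},\qquad \int_kv_k^2|G_k|^4=\frac{2b^2}{\pi(\kappa+\alpha)^2}\left(1+\frac{2\Delta\vartheta}{\kappa+\alpha}\right).$$

Their ratio is the mean-square length of a hop made at frequency $\omega$:

$$\ell^2(\omega)=\frac{4\Delta}{M(\kappa+\alpha)^2}+\frac{2}{M\vartheta(\kappa+\alpha)}.\tag{13}$$

The diffusion constant becomes

$$D=\frac{g^2b^2}{2\pi}\int d\omega\,\frac{F\alpha}{(\kappa+\alpha)^2}\left(1+\frac{2\Delta\vartheta}{\kappa+\alpha}\right),\tag{14}$$

which does not depend on the photon mass.

Equation (1) is a limit of Eq. (13). For $\Delta\gg\kappa+\alpha$ we have $\ell^2\simeq2v^2/(\kappa+\alpha)^2$, with $v^2=2\Delta/M$. Far from the center of a Lorentzian exciton line, $\alpha\simeq\Gamma f_{\rm exc}/f_{\rm cav}$ and $v_g=f_{\rm cav}v$, so that $\ell\simeq\sqrt2\,d$. Equation (13) also covers other line shapes, overdamped polaritons and evanescent frequencies.

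The sample of Ref. [2] has $\Omega=15.9$ meV, a detuning of 8 meV and an inflection point at $2.6\ \mu{\rm m}^{-1}$. At the inflection these imply $\Delta\approx6.4$ meV, $v\approx7.5\ \mu$m/ps and $f_{\rm cav}\approx0.16$. With $1/\kappa=100$ ps and $1/\Gamma=10$ ps, we find $\alpha\approx51\kappa$ and $\ell\approx20\ \mu$m. This is only a consistency check, because the scattering time was assumed in Ref. [2].

At fixed $F$ and $\Delta$, the leading term of Eq. (14) is proportional to $\alpha/(\kappa+\alpha)^3$ and is largest at $\alpha=\kappa/2$. Its value there is about 400 times its value at $\alpha=51\kappa$. Emission should therefore be placed where the medium absorbs about as weakly as the mirrors leak.

## VI. Limits on transport in arbitrary matter

We now allow any number and arrangement of emitters, with individual couplings and recombination rates. The baths may be shared and time dependent. We require only that, apart from $h$, the losses and the on-site light–matter exchange, all Hamiltonian terms and jump operators commute with every $X_j$ and every photon site projector. The excitation starts on one emitter at the origin, with the baths in any state. The symbols $g$, $\gamma$ and $C$ now refer to that emitter.

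Let $\eta_k$ be the momentum distribution of the escaping light, with total probability $\eta=\int_k\eta_k$. Appendix C shows that

$$L^2\le\int_k\eta_k\frac{v_k^2}{\kappa^2}\le\eta\Lambda^2.\tag{15}$$

Any cavity-mediated transport must thus be accompanied by a minimum amount of luminescence.

For nearest-neighbor photon hopping $J$ we can find the optimum. Define $\Lambda_x$ by $4J\sinh(b/2\Lambda_x)=\kappa$. For $J\gg\kappa$ this is the largest photon velocity along $x$ divided by $\kappa$. *For every material of this kind and every $R\ge b$,*

$$\sum_{|x|\ge R}n(r)\le T(C)\,e^{-(R-b)/\Lambda_x},\qquad T(C)=\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1},\tag{16}$$

$$\sum_rx^2n(r)\le\frac4{e^2}\,e^{b/\Lambda_x}\,T(C)\,\Lambda_x^2.\tag{17}$$

*Both bounds are sharp.* For every $C$ and $R/\Lambda_x>0$, suitable materials approach equality as $J/\kappa\to\infty$ and $\kappa/\gamma\to\infty$ (Appendix D).

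The function $T$ is the efficiency limit found by Goto *et al.* [11] for a single-photon source with one emitter and one mode. The exponential weight in our proof follows Combes and Thomas [12]. What is new is that the product of these two factors is the optimum for transport through an arbitrary surrounding medium. No collective coupling, disorder or phonon assistance can exceed it.

## VII. Conclusions

We have derived the transport of non-resonantly created excitons from the multimode Hamiltonian, with an error bound that is uniform in the phonon bath. The ballistic estimate of Ref. [2] is one limit of the result. We have also found the best transfer probability that any material allows, and a structure that approaches it.

The results assume low density, the rotating-wave approximation, momentum-independent photon loss and no direct hopping between emitters. Equation (9) also assumes independent baths. We have not evaluated $K$, so Eq. (9) should be used as an asymptotic statement. We do not explain the backscattered population reported in Ref. [2].

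## Appendix A: Determining the state after one flight

**Preliminaries.** During a flight the state evolves under $H_{\rm eff}=H-i(\kappa P+\Gamma X)/2$. For an initial unit vector $\psi$, put $\Psi(E)=(E-H_{\rm eff})^{-1}\psi$. Norms and inner products of $E$-dependent vectors include $\int dE/2\pi$, so by Plancherel's theorem they are time integrals. Thus $\Gamma\|X_j\Psi\|^2$ is the probability that the flight ends on emitter $j$, and

$$\Gamma\|X\Psi\|^2+\kappa\|P\Psi\|^2=1.\tag{A1}$$

If $(E-H_{\rm eff})\delta=\sigma$, then $\kappa\|P\delta\|^2+\Gamma\|X\delta\|^2=2\,{\rm Im}\langle\delta|\sigma\rangle$. Applying the Cauchy–Schwarz inequality to the sources $X\sigma$ and $P\sigma$ separately, and adding the two solutions, gives

$$\sqrt\Gamma\|X\delta\|\le\frac{2\|X\sigma\|}{\sqrt\Gamma}+\frac{\|P\sigma\|}{\sqrt\kappa},\qquad \sqrt\kappa\|P\delta\|\le\frac{\|X\sigma\|}{\sqrt\Gamma}+\frac{2\|P\sigma\|}{\sqrt\kappa}.\tag{A2}$$

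Write $w=W/\Gamma$, $w_e=W_e/\Gamma$ and $w_t=\sum_rw(r)$, with $r=0$ included. Since $|G_k|\le2/(\kappa+\alpha)$, we have $\alpha|G_k|^2\le1/\kappa$. Hence

$$w_e+w_t\le4\epsilon^2,\qquad w_t\le\epsilon^2,\qquad \sum_rr^2w(r)\le\Lambda^2w_e.\tag{A3}$$

Equation (4) gives $\alpha=Ng^2\Gamma\|(\omega-H^e+i\Gamma/2)^{-1}\mu\phi\|^2$, and therefore

$$|\chi/N|^2\le\frac{g^2\alpha}{N\Gamma},\qquad \frac\alpha N\le\frac{4g^2}\Gamma.\tag{A4}$$

**Trial state.** Call $\psi$ an *$m$-state* if one emitter, the donor, is excited in the state $\xi$, and all emitters outside a set $S$ are in $\phi$. Here $S$ contains the donor and has at most $m$ members. Its other members may be in any joint state. Emitters outside $S$ are called *fresh*.

Label the donor $0$, place it at the origin, and put $\hat\omega=E-\sum_{j\in S}H_j^g$. The trial state $\Psi_0$ has the following amplitudes on the donor, the photon and the fresh emitters:

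$$\begin{aligned}
a&=\Big(E-H_0^e-\sum_{j\in S\setminus0}H_j^g+i\Gamma/2\Big)^{-1}\psi,\\
u(r)&=g\,G(r,\hat\omega)\,\mu_0^\dagger a,\\
y_j&=g\,(\hat\omega-H_j^e+i\Gamma/2)^{-1}\mu_j\,u(r_j).
\end{aligned}\tag{A5}$$

It vanishes on the rest of $S$. Resolve the $H_j^g$ with $j\in S$ spectrally and shift $E$ by their sum. Equation (5) then gives $\langle\mu_0^\dagger a|f(\hat\omega)|\mu_0^\dagger a\rangle=\Gamma^{-1}\int Ff\,d\omega$ for bounded $f$. It follows that

$$\kappa\|u\|^2=w_e,\qquad \kappa\|ru\|^2\le16\epsilon^2\Lambda^2,\qquad \Gamma\|y_j\|^2=\frac{w(r_j)}N,\tag{A6}$$

and that $\langle u(r)|\alpha(\hat\omega)|u(r)\rangle=w(r)$. Let $B(r)=1+r^2/\Lambda^2$. Equation (A4) gives $w(r)/N\le4\epsilon^2\kappa\|u(r)\|^2$, so

$$\sum_{j\in S}B(r_j)\,\frac{w(r_j)}N\le80\,m\epsilon^4.\tag{A7}$$

**Residual.** Let $\sigma=\psi-(E-H_{\rm eff})\Psi_0$. Its exciton part vanishes on fresh emitters and equals $g\mu_ju(r_j)$ on each $j\in S$. Thus

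$$\|X\sigma\|\le2\sqrt{m\Gamma}\,\epsilon^2,\qquad \|rX\sigma\|\le4\sqrt{m\Gamma}\,\epsilon^2\Lambda,\tag{A8}$$

and $rX\sigma=0$ when $m=1$.

Let $\Pi_j$ project emitter $j$ on $\phi$, and let $m_r$ count the members of $S$ at $r$. For fresh $j$ we have $g\Pi_j\mu_j^\dagger y_j=\chi(\hat\omega)u(r_j)/N$. The photon part of the residual is therefore

$$\sigma(r)=-\frac{m_r}N\chi(\hat\omega)u(r)+g\sum_{j\notin S,\ r_j=r}(1-\Pi_j)\mu_j^\dagger y_j.$$

These terms are mutually orthogonal. In the first, every fresh emitter is in $\phi$. In term $j$ of the sum, emitter $j$ is orthogonal to $\phi$ and the other fresh emitters are in $\phi$. Using Eq. (A4) and $m_r\le\min(m,N)$,

$$\|\sigma(r)\|^2\le(m_r^2+N-m_r)\frac{g^2w(r)}{N\Gamma}\le m\epsilon^2\kappa\,w(r).$$

Equation (A3) now gives

$$\|P\sigma\|\le\sqrt{m\kappa}\,\epsilon^2,\qquad \|rP\sigma\|\le2\sqrt{m\kappa}\,\epsilon^2\Lambda.\tag{A9}$$

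**Error.** The difference $\delta=\Psi-\Psi_0$ satisfies

$$(E-H_{\rm eff})\delta=\sigma,\qquad (E-H_{\rm eff})\,r\delta=r\sigma+ivP\delta.$$

The norm of $r\delta$ is finite, as one sees by first truncating $r$, which keeps $[r,h]$ uniformly bounded. Equations (A2), (A8) and (A9), with $|v_k|\le\kappa\Lambda$, give

$$\sqrt\kappa\|P\delta\|\le4\sqrt m\,\epsilon^2,\qquad \sqrt\Gamma\|X\delta\|\le5\sqrt m\,\epsilon^2,\qquad \sqrt\Gamma\|rX\delta\|\le14\sqrt m\,\epsilon^2\Lambda.\tag{A10}$$

For $m=1$ the constant 14 becomes 6. When $\Gamma_s=0$ there is only one flight, so the triangle inequality proves Eq. (11).

Repeated flights require one more order on the donor. Put $\mathcal R=(E-H^e_0-\sum_{j\ne0}H_j^g+i\Gamma/2)^{-1}$, whose norm is at most $2/\Gamma$. The exact donor equation reads

$$X_0\Psi=a'+g\mathcal R\mu_0(P\delta)(0),\qquad a'=a+g\mathcal R\mu_0u(0).$$

All fresh emitters are still in $\phi$ in the vector $a'$, and

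$$\sqrt\Gamma\,\|X_0\Psi-a'\|\le8\sqrt m\,\epsilon^3.\tag{A11}$$

Finally, suppose the vibrational spaces are one-dimensional, so that every $\Pi_j=1$. Give every emitter the amplitude $y_j$ of Eq. (A5), in addition to $a$ on the donor. The residual then vanishes. Every flight has exactly the statistics of the walk, which proves $n=n_0$ in this case.

## Appendix B: Application to repeated flights

All constants implied by $O(\cdot)$ in this appendix are numerical. Fix a real function $f$ with $|f|\le B$. Let $V(\psi)=\sum_rf(r)n(r)$ for the initial state $\psi$, extended linearly to mixtures. Let $V_0(r)$ be the same quantity for the walk started at $r$.

Equation (15), which is proved independently in Appendix C, gives $|V|\le3B(r)$ for any state with the excitation on an emitter at $r$. Equation (A3) gives $4D\le\Lambda^2W_e$ and $W_e\le\Gamma$. Equation (10) then implies $L_0\le\Lambda$, so $|V_0|\le3B$ as well.

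A flight that ends on emitter $j$ is followed by recombination with probability $q$, and otherwise by a reset. Consequently

$$V(\psi)=\Gamma\sum_j\langle X_j\Psi|Y_j|X_j\Psi\rangle,\qquad \|Y_j\|\le3B(r_j),$$

where the $E$-independent operator $Y_j$ represents $qf(r_j)+(1-q)V(\text{reset state})$.

Let $\psi$ be an $m$-state with its donor at $r$. Replace $X_j\Psi$ by $a'$ on the donor, by $y_j$ on fresh emitters, and by zero on the rest of $S$. By Eq. (A11), the donor term changes by $O(m\epsilon^3)B(r)$.

For the other terms we use $B(r+r')\le2B(r)B(r')$. In the norm weighted by $\Gamma B$, the retained amplitudes have size $O(\epsilon)\sqrt{B(r)}$ by Eq. (A3). Their errors have size $O(\sqrt m\,\epsilon^2)\sqrt{B(r)}$ by Eq. (A10). Hence

$$V(\psi)=\sum_j\pi_j\left[qf(r_j)+(1-q)V(\rho_j)\right]+O(m\epsilon^3)B(r),\tag{B1}$$

where the sum runs over the donor and the fresh emitters. For fresh $j$, the weight is $\pi_j=w(r_j-r)/N$ and $\rho_j$ is a mixture of $(m+1)$-states. For the donor, $\pi_0=\Gamma\|a'\|^2$ and $\rho_0$ is a mixture of $m$-states.

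Equations (A6) and (A10) give $\kappa\|P\Psi\|^2=w_e+O(m\epsilon^3)$. Making the same replacements in Eq. (A1) and using Eq. (A7), we find

$$\pi_0=1-w_e-w_t+O(m\epsilon^3).$$

The function $V_0$ obeys Eq. (B1) without error, with weight $1-w_e-w_t\ge0$ for staying and weight $w(r')$ for each hop $r'$, including $r'=0$. The hops onto $S$, which are absent from Eq. (B1), contribute $O(m\epsilon^4)B(r)$ by Eq. (A7).

Let $Z_m(r)\le6B(r)$ be the supremum of $|V(\psi)-V_0(r)|$ over $m$-states with donor at $r$. Subtracting the two equations gives, for a numerical constant $K_1$,

$$Z_m(r)\le K_1m\epsilon^3B(r)+(1-q)\Big[(1-w_t)Z_m(r)+\sum_{r'}w(r')Z_{m+1}(r+r')\Big].\tag{B2}$$

Iterate this from $m=1$ and $r=0$. After $p$ steps the number of hops $\nu$ is binomial with parameters $p$ and $w_t$. The hops are independent and have mean zero, since $w(r)=w(-r)$. By Eq. (A3), the position $r^{(p)}$ satisfies

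$$\mathbb E\big[(1+\nu)B(r^{(p)})\big]\le1+p\epsilon^2+4p\epsilon^2(2+p\epsilon^2)\le5(1+p\epsilon^2)^2.$$

The remainder after $p$ steps is at most $6(1-q)^p\,\mathbb E B(r^{(p)})$, which tends to zero. Therefore

$$Z_1(0)\le5K_1\epsilon^3\sum_{p\ge0}(1-q)^p(1+p\epsilon^2)^2\le10K_1\frac{\epsilon^3}q\left(1+\frac{\epsilon^2}q\right)^2.$$

Since $\epsilon^2/q=C/4$, the choice $f=B\,{\rm sign}(n-n_0)$ proves Eq. (9).

## Appendix C: Calculating the bounds

Angular brackets here denote expectations in the unnormalized one-excitation density matrix. Position moments, including exponential ones, are finite at finite times because $h$ is bounded and has finite range.

Only $h$ moves the excitation, so

$$\frac d{dt}\langle r^2\rangle=\langle r\cdot v+v\cdot r\rangle-\kappa\langle Pr^2\rangle-\sum_j\gamma_jr_j^2\langle X_j\rangle.$$

On photon states, $(\sqrt\kappa\,r-v/\sqrt\kappa)^2\ge0$. The first two terms therefore sum to at most $\langle Pv^2\rangle/\kappa$. Since $\langle r^2\rangle$ starts at zero and stays nonnegative, integration gives $L^2\le\kappa^{-1}\int\langle Pv^2\rangle dt$. This is Eq. (15), because $\eta_k$ is $\kappa$ times the time-integrated population of mode $k$.

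For Eqs. (16) and (17), use the weight

$$\Theta(r)=\exp\left[\max(|x|-b,0)/\Lambda_x\right],$$

and let $p_r$ be the photon population at $r$. A bond across which $\Theta$ changes contributes to $d\langle\Theta\rangle/dt$ at most

$$2J|\Theta-\Theta'|\sqrt{p_rp_{r'}}=\kappa\sqrt{\Theta p_r\,\Theta'p_{r'}}\le\frac\kappa2\left(\Theta p_r+\Theta'p_{r'}\right).$$

Each site has at most two such bonds, and the origin has none. Photon loss away from the origin thus offsets all bond terms, leaving

$$\frac d{dt}\langle\Theta\rangle\le-\kappa p_0-\gamma\langle X_0\rangle-\sum_{j\ne0}\gamma_j\Theta(r_j)\langle X_j\rangle.\tag{C1}$$

The pumped emitter exchanges excitation only with the photon at the origin, so

$$\frac d{dt}\langle X_0\rangle\ge-\gamma\langle X_0\rangle-2g\sqrt{p_0\langle X_0\rangle}.\tag{C2}$$

Define

$$y^2=\kappa\!\int\! p_0\,dt,\qquad z^2=\gamma\!\int\!\langle X_0\rangle dt,\qquad \mathcal T=\sum_{j\ne0}\gamma_j\Theta(r_j)\!\int\!\langle X_j\rangle dt.$$

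We integrate Eq. (C1), and also its difference with Eq. (C2). The quantities $\langle\Theta\rangle$ and $\langle\Theta-X_0\rangle$ are nonnegative and start at 1 and 0, respectively. With the Cauchy–Schwarz inequality this gives

$$\mathcal T+y^2+z^2\le1,\qquad \mathcal T+y^2\le\sqrt C\,yz.$$

Add these with weights $T$ and $1-T$, where $T=T(C)$ satisfies $(1-T)^2C=4T$. The result is

$$\mathcal T\le T-\big(y-\sqrt T\,z\big)^2\le T.$$

Since $\sum_{r\ne0}\Theta(r)n(r)\le\mathcal T$, Eq. (16) follows. Equation (17) follows from $x^2e^{-|x|/\Lambda_x}\le4\Lambda_x^2/e^2$.

## Appendix D: Reaching the limit

Take structureless emitters without dephasing, and measure $\omega$ from the center of the photon band. An auxiliary emitter adds the on-site potential $g'^2/(\omega-E'+i\gamma'/2)$. By making its parameters large, we can approach any constant potential with nonpositive imaginary part, or a hard wall. Transfer probabilities are frequency integrals of nonnegative functions. By Fatou's lemma, pointwise convergence in $\omega$ is therefore enough for a lower bound.

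Use walls to isolate the row of sites $x=0,b,\dots,R$, and put the potential $-iJ$ at $x=R$. For $|\omega|\le\kappa\ll J$, a semi-infinite row has self-energy $-iJ+O(\kappa)$ and attenuates the flux by a factor $1-\kappa/2J+O(\kappa^2/J^2)$ per site. The termination therefore has reflection amplitude $O(\kappa/J)$. As $J/\kappa\to\infty$, it absorbs a fraction $e^{-R/\Lambda_x}$ of the flux entering the row.

Next put a real potential $U$ at $x=b$. The row then adds the self-energy $J^2/[-U+iJ+O(\kappa)]$ to the origin. Cancel its real part with a potential at the origin, and choose $U$ so that the leakage rate is

$$\frac{2J^3}{U^2+J^2}=s\kappa,\qquad s=\sqrt{1+C}.$$

Tune the pumped emitter to $\omega=0$. As $J/\kappa$ and $\kappa/\gamma$ tend to infinity at fixed $\omega/\gamma$, its amplitude is asymptotic to

$$\left[\omega+\frac{i\gamma}2+\frac{2ig^2}{(1+s)\kappa}\right]^{-1}=\left(\omega+\frac{is\gamma}2\right)^{-1}.$$

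The probability of entering the row becomes

$$s\kappa\,\frac{4g^2}{(1+s)^2\kappa^2}\int\frac{d\omega}{2\pi}\,\frac1{\omega^2+s^2\gamma^2/4}=\frac{C}{(1+s)^2}=T(C).$$

Together with the upper bound, this shows that the probability of recombination at $x=R$ tends to $T(C)e^{-R/\Lambda_x}$. Since $b/\Lambda_x\to0$, this saturates Eq. (16). Choosing $R/\Lambda_x\to2$ saturates Eq. (17).
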